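\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\f}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness in the Waring problem]{Uniqueness in the Waring problem:\\ arbitrary characteristic and several forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Write a general form of degree $d$ in $n+1$ variables as a sum of as few $d$th powers of linear forms as possible. When there is only one way to do so, the result is called a canonical form. Three cases were discovered in the nineteenth century, see \cite{RS}:
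\begin{itemize}
\item $n=1$ and $d$ odd (Sylvester),
\item $n=3$ and $d=3$ (Sylvester),
\item $n=2$ and $d=5$ (Hilbert).
\end{itemize}
Working over $\C$, Mella \cite[Theorem 1]{Me1} showed that the last is the only case with $d>n>1$. After further progress in \cite{Me2}, Galuppi and Mella \cite{GM} proved that the list is complete over $\C$. Two restrictions survive in their theorem: the characteristic is zero, and there is a single form. I remove the first completely. I remove the second for ternary forms, and up to finitely many cases in each higher dimension.

Let $\kk$ be an algebraically closed field, $S_d$ the space of forms of degree $d$ on $\P^n$, and $N_d=\dim S_d$. A \emph{decomposition} of length $h$ of $f\in S_d^*$ is an expression of $f$ as a linear combination of evaluations at $h$ points of $\P^n$. If the characteristic is zero or greater than $d$, apolarity turns this into a sum of powers. In general it is a decomposition of a symmetric tensor, or of a divided power form.

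\begin{theoremn}\label{th:1}
Let $\kk$ have any characteristic, and let $n\geq1$, $d\geq2$. A general $f\in S_d^*$ has a unique decomposition of minimal length if and only if $n=1$ and $d$ is odd, or $(n,d)=(2,5),(3,3)$.
\end{theoremn}

Decompositions may escape to infinity under reduction modulo $p$. So \cite{GM} gives this statement only outside an unspecified set of primes depending on $(n,d)$. The proofs in \cite{Me1,GM} use an infinitesimal Bertini theorem, which is a tool of characteristic zero. The proof below does not use their classification, and it is new also over $\C$.

Now let $\kk=\C$ and $2\leq d_1\leq\dots\leq d_c$. A decomposition of $(f_1,\dots,f_c)\in\bigoplus S_{d_j}^*$ consists of decompositions of all the $f_j$ with the same points. Call the type $(d_1,\dots,d_c)$ \emph{identifiable} if a general vector has a unique decomposition of minimal length. Angelini, Galuppi, Mella and Ottaviani \cite{AGMO} studied these types and added the ternary type $(3,3,4)$ to the classical ones. Beorchia and Galuppi \cite{BG} classified the identifiable pairs of ternary forms.

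\begin{theoremn}\label{th:2}
Let $\kk=\C$ and $n\geq2$.
\begin{itemize}
\item[(a)] An identifiable type with minimal length $h$ satisfies $h<(n+1)d_c^{\,n-1}$. Hence for each $n$ there are finitely many identifiable types, apart from the addition of forms with $N_{d_j}=h$, which impose no condition on the points.
\item[(b)] For $n=2$ the identifiable types are exactly
$$(5),\quad(2,2),\quad(2,3),\quad(3,3,4),\quad(2,2,2,2).$$
\end{itemize}
\end{theoremn}

For Theorem \ref{th:1} I start from Mella's observation that uniqueness makes a tangential projection birational \cite[Theorem 2.1]{Me1}. The differential Horace method of Alexander and Hirschowitz \cite{AH} degenerates this map to a projection from many general points of a divisor. Such a projection is birational only for a variety of minimal degree, and this is easy to exclude. The argument covers $d\geq4$, except for quartics on $\P^5$, which I treat separately. For cubics I borrow from Brambilla and Ottaviani \cite{BO} the idea of specializing to subspaces of codimension three, and I solve the resulting problems by hand in every characteristic. Theorem \ref{th:2} comes from comparing two estimates for the degree of the curve swept out by the decompositions along a general line.

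Section \ref{sec:not} collects the tools. Section \ref{sec:min} contains the main degeneration, and Section \ref{sec:num} checks its hypotheses. Section \ref{sec:low} deals with the remaining quartics and with cubics. The last two sections prove the theorems.

\section{Notations and preliminaries}\label{sec:not}

A form is \emph{singular} at $p$ if it lies in the square of the ideal of $p$. The next two theorems hold in every characteristic. For the first see also \cite[Theorem 1.4]{Me1}.

\begin{theorem}[\cite{AH,Ch1,Ch2}]\label{th:AH}
For $d\geq3$, the forms in $S_d$ singular at $l$ general points form a space of dimension $\max\{0,N_d-l(n+1)\}$. The only exceptions are $(n,d,l)=(2,4,5)$, $(3,4,9)$, $(4,4,14)$, $(4,3,7)$, where the dimension is $1$.
\end{theorem}

\begin{theorem}[del Pezzo--Bertini, \cite{EH}]\label{th:min}
An irreducible nondegenerate variety of dimension $n$ and degree $u+1$ in $\P^{n+u}$, with $u\geq4$, is a rational normal scroll $S(a_1,\dots,a_n)$, where $a_i\geq0$ and $\sum a_i=u+1$.
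\end{theorem}

Let $C\subset S_d^*$ be the cone over the Veronese variety with its vertex removed. It is smooth of dimension $n+1$.

\begin{definition}
Let $W\subset S_d$ have dimension $m(n+1)$. Summing and restricting to $W$ gives a map $\sigma_W\colon C^m/\mathfrak S_m\to W^*$. A decomposition of an element of $W^*$ is \emph{simple} if its summands are distinct and $\sigma_W$ is \'etale there. Put $\delta(W)=\deg\sigma_W$ if $\sigma_W$ is generically \'etale, and $\delta(W)=0$ otherwise.
\end{definition}

Thus $\delta(W)>0$ exactly when no nonzero form in $W$ is singular at $m$ general points. If moreover $m=1$, then $\delta(W)$ is the degree of the rational map $\f_W\colon\P^n\dasharrow\P^n$ defined by $W$. Part (b) below is a version of \cite[Theorem 2.1]{Me1} and \cite[Theorem 4.2]{CR}.

\begin{lemma}\label{le:spec}
\leavevmode
\begin{itemize}
\item[(a)] If $W_0$ is a limit of subspaces $W_t$, then $\delta(W_t)\geq\delta(W_0)$ for general $t$.
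\item[(b)] Let $W'\subset W$ be the space of forms singular at $j<m$ given points. If $\dim W'=(m-j)(n+1)$, then $\delta(W)\geq\delta(W')$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hensel's lemma a simple decomposition survives any deformation of the functional and of $W$. This proves (a). It also shows that no functional, over any extension of $\kk$, has more than $\delta(W)$ simple decompositions.

For (b), choose local parametrizations $v\mapsto y_i(v)$ of $C$ at points over the given ones. For general $g\in W^*$ consider the equation
$$\sum_{i\leq j}\frac{y_i(tv_i)-y_i(0)}{t}+\sum_{i>j}y_i=g$$
in the unknowns $v_1,\dots,v_j$ and $y_{j+1},\dots,y_m\in C$. At $t=0$ the first sum is a linear isomorphism onto the annihilator of $W'$. So there are $\delta(W')$ simple solutions, up to the order of the last points. They lift to $\kk[[t]]$ and give simple decompositions of $\sum_{i\leq j}y_i(0)+tg$, with summands $y_i(tv_i)$ and $ty_i$. Their leading terms show that they are distinct.
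\end{proof}

I say that $W$ \emph{reduces} to $W'$ if $W'$ is obtained from $W$ by a sequence of these two operations. Then $\delta(W)\geq\delta(W')$.

\section{From uniqueness to minimal degree}\label{sec:min}

Let $n\geq2$, $d\geq4$ and $N_d=h(n+1)$. Define integers $u,e,l$ by
$$\binom{n+d-1}{d}=nu+e,\qquad 0\leq e<n,\qquad l=h-1-u-e.$$
Then
\begin{equation}\label{eq:res}
N_{d-1}=(l+1)(n+1)+u+ne.
\end{equation}

\begin{proposition}\label{pr:main}
Assume that $l\geq0$ and that
\begin{itemize}
\item[(U)] $u\geq2n$;
\item[(H)] $u$ general double points of $\P^{n-1}$ impose independent conditions in degree $d$;
\item[(R)] $l+e+1$ general double points of $\P^n$ impose independent conditions in degree $d-1$;
\item[(C)] the forms in $S_{d-2}$ singular at $l$ general points form a space of dimension at most $1$.
\end{itemize}
Then $\delta(S_d)\geq2$.
\end{proposition}

\begin{proof}
Let $P$ be a set of $l$ general points, $H=\{x_0=0\}$ a general hyperplane, and $q_1,\dots,q_e,r_1,\dots,r_u$ general points of $H$. Let $L\subset S_{d-1}$ consist of the forms singular along $P$ whose restriction to $H$ is singular at the $q_i$. Let $L_j\subset L$ be the subspace vanishing at $r_1,\dots,r_j$, and put $M=L_u$.

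\emph{Step 1: $\dim M=n+1$, and $\f_M$ is \'etale at a general point $x\in H$.} Since $e+1\leq n$, the points of $P\cup\{q_1,\dots,q_e,x\}$ are general in $\P^n$. By (R) and \eqref{eq:res}, $\dim L=n+1+u$, and the subspace $L'\subset L$ of forms singular at $x$ has dimension $u$. If $x_0G\in L'$, then $G$ is singular along $P$ and vanishes at $x$, so $G=0$ by (C). Hence $L'$ restricts injectively to $H$, and no nonzero form of $L'$ vanishes at all the $r_i$. So $M\cap L'=0$, which proves both assertions.

\emph{Step 2: $S_d$ reduces to $x_0M$.} In affine coordinates $(x_0,w)$ centred at $q_i$, put $q_i(t)=(t,0)$. The forms of degree $d$ singular at the $h-1$ points $P$, $r_i$, $q_i(t)$ form a space of dimension at least $n+1$. Let $F_t$ be such a form, with coefficients in $\kk[[t]]$. It is enough to show that $F_0\in x_0M$.

Since $F_t\in(x_0-t,w)^2$, the value $F_t(q_i)$ is divisible by $t^2$. By (H), no nonzero form of degree $d$ on $H$ is singular at the $r_i$ and vanishes at the $q_i$. Hence $F_t\equiv x_0G_t$ modulo $t^2$ for some $G_t$. Setting $x_0=t$ gives $tG_0(0,w)\in(t^2)+(w)^2$. So $G_0|_H$ is singular at $q_i$. Clearly $G_0$ is singular along $P$ and vanishes at the $r_i$. Thus $G_0\in M$.

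\emph{Step 3: $\f_M$ is not birational.} Suppose that it is. Let $X_j\subset\P^{n+u-j}$ be the image of the map defined by $L_j$. Then $X_u=\P^n$, and $X_{j+1}$ is a birational projection of $X_j$ from the image of $r_{j+1}$.

By Step 1, $\f_M$ is a local isomorphism at $x$. The local ring of $X_j$ at the image of $x$ lies between those of $X_u$ and of the source, so it equals both. Hence $X_j$ is smooth at a general point of the image of $H$. As $X_j$ does not depend on $r_{j+1}$, each centre of projection is a smooth point. Therefore $\deg X_j=\deg X_{j+1}+1$, and $\deg X_0=u+1$.

By (U) and Theorem \ref{th:min}, $X_0$ is a scroll with some $a=a_i\geq3$. Hence $L$ contains $a+1$ forms in geometric progression with nonconstant ratio. Write them as $GA^iB^{a-i}$, where $A,B$ are coprime forms of the same positive degree and $G$ is a form. At each point of $P$, either $A$ and $B$ both vanish or $G$ is singular. So $GA^2$, $GAB$, $GB^2$ are independent forms singular along $P$. Their degree is at most $d-2$, against (C).
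\end{proof}

\begin{remark}
For ternary quintics $u=3$, so (U) fails. Here $L$ is the system of quartics with three nodes, and $X_0$ is the Veronese surface. In this way Hilbert's exception corresponds to the exceptional surface of minimal degree.
\end{remark}

\section{Numerical conditions}\label{sec:num}

\begin{lemma}\label{le:num}
Let $n\geq2$, $d\geq4$ and $N_d=h(n+1)$. The hypotheses of Proposition \ref{pr:main} hold unless $(n,d)=(2,4),(2,5),(4,4),(5,4)$.
\end{lemma}

\begin{proof}
By the divisibility assumption, the pairs to be considered fall in three ranges:
\begin{itemize}
\item $n=2$ and $d\geq7$;
\item $n\geq3$ and $d\geq5$;
\item $d=4$, and $n=6,8,10$ or $n\geq12$.
\end{itemize}

Condition (U) says that $\binom{n+d-1}{d}\geq2n^2$. This holds for $(2,7)$, for $(3,5)$, and for $d=4$, $n\geq4$. The left side increases with $d$.

Condition (H) follows from Theorem \ref{th:AH}. So does (R), because \eqref{eq:res} and (U) give $(l+e+1)(n+1)=N_{d-1}-u+e<N_{d-1}$.

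For $d=4$, condition (C) holds as soon as $l\geq n$. Here $h-u\geq(n+2)(n+3)/8$, so $l\geq(n+2)(n+3)/8-n$. This is at least $n$ for $n\geq11$. For $n=6,8,10$ one finds $l=8,11,14$.

For $d\geq5$, by Theorem \ref{th:AH} it is enough to prove $l(n+1)\geq N_{d-2}-1$. By \eqref{eq:res},
\begin{align*}
l(n+1)-N_{d-2}+1&=\binom{n+d-2}{d-1}-u-ne-n\\
&\geq\binom{n+d-2}{d-1}\frac{(n-1)(d-1)}{nd}-n^2.
\end{align*}
The last expression increases with $d$. It is nonnegative for $(2,9)$, for $(3,6)$, and for $d=5$, $n\geq4$. The remaining pairs $(2,7)$, $(2,8)$, $(3,5)$ have $l=7,9,6$ and $N_{d-2}=21,28,20$ respectively.
\end{proof}

\section{Linear systems of low degree}\label{sec:low}

I begin with the case of quartics left out by Lemma \ref{le:num}.

\begin{lemma}\label{le:quadric}
On a smooth quadric $Q\subset\P^5$, no nonzero section of $\O_Q(4)$ is singular at $21$ general points.
\end{lemma}

\begin{proof}
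Take a general hyperplane section $Q'=Q\cap\{x_0=0\}$, a set $P$ of seven general points of $Q$, and general points $q_1,\dots,q_{14}\in Q'$.

\emph{The trace.} The $q_i$ impose independent conditions on quadrics. So a section of $\O_{Q'}(4)$ singular at the $q_i$ lifts to a quartic on $\P^4$ singular there. By Theorem \ref{th:AH} this quartic is a multiple of the square of the equation of $Q'$, and the section is zero. On the other hand $h^0(\O_{Q'}(4))=55<14\cdot4$. Hence there is a nontrivial relation $\sum v_i=0$ on $H^0(\O_{Q'}(4))$, where $v_i$ is a functional on first order jets at $q_i$.

\emph{The residual system.} The space $B\subset H^0(\O_Q(3))$ of sections singular along $P$ has dimension $50-35=15$, by Theorem \ref{th:AH}. It restricts injectively to $Q'$. Indeed, let $q$ be a quadric whose restriction to $Q$ is singular along $P$. The polar form of $Q$ is nondegenerate, and relative to it the polar form of $q$ has seven eigenvectors in general position. After subtracting a multiple of the equation of $Q$, the polar form of $q$ is therefore zero. Then $q$ is the square of a linear form vanishing on $P$, so $q=0$.

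It follows that, up to scalars, a unique $G\in B$ vanishes at all the $q_i$. I claim that some $v_i$ does not kill the jet of $G|_{Q'}$, where $\O(1)$ is trivialized near $q_i$.

Split $P$ into subsets of sizes $3,2,2$, and take a hyperplane through the union of each two of them. The product $l_1l_2l_3$ lies in $B$, and one factor moves in a pencil. Varying the partition shows that $B|_{Q'}$ has no fixed component and an image of dimension at least $2$. By Bertini's irreducibility theorem \cite{Jo}, its general member is irreducible. It is also reduced, as $l_1l_2l_3$ is. So the members of $B|_{Q'}$ with $14$ marked smooth points form an irreducible variety of dimension $42$. By a dimension count, $(G,q_1,\dots,q_{14})$ is a general point of it.

On the three quadric surfaces $Q'\cap\{l_j=0\}$ choose $8$, $5$ and $1$ general points. By Theorem \ref{th:AH} in $\P^3$, the double points of these surfaces impose independent conditions in degrees $4$, $3$ and $2$ respectively. Multiplying by $1$, $l_1$ and $l_1l_2$ shows that together they impose independent conditions on quartics. By semicontinuity, so do the double points $q_i$ of the surface $Q'\cap\{G=0\}$. Hence the $v_i$ cannot all factor through jets along this surface. This proves the claim, say with $i=1$.

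\emph{The limit.} Take local coordinates $(x_0,w)$ on $Q$ at $q_1$, and move $q_1$ to $(t,0)$. If the lemma fails, there is a section $F_t$ over $\kk[[t]]$, with $F_0\neq0$, singular at the resulting $21$ points. By the above I may assume $F_0=x_0G$. From $F_t(t,w)\in(w)^2$ it follows that
$$F_t(0,w)\equiv-tG(0,w)\pmod{(t^2)+(w)^2}.$$
The relation gives $v_1(F_t|_{Q'})=0$. So $v_1$ kills the jet of $G|_{Q'}$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:54}
For $n=5$ one has $\delta(S_4)\geq2$.
\end{proposition}

\begin{proof}
Let $M$ be the space of quartics singular at $20$ general points. By Theorem \ref{th:AH}, $\dim M=6$ and $\f_M$ is generically \'etale. The points lie on a unique quadric $Q=\{q=0\}$, which is smooth. The kernel of the restriction of $M$ to $Q$ is spanned by $q^2$. By Lemma \ref{le:quadric}, $Q$ dominates the hyperplane corresponding to $q^2$. The ramification index along $Q$ is $2$, so $\f_M$ is not birational.
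\end{proof}

I now turn to cubics. Here $n+1$ divides $N_3$ exactly when $3\nmid n+1$. Write $n=s+3$, so that $s\equiv0,1\pmod3$, and use variables $x=(x_0,x_1,x_2)$, $z$ and $y=(y_1,\dots,y_s)$. Let $\Pi$ be the pencil of conics in $x$ through four general points. Let $I_s$ be the space of quadrics in $y$ through $s(s+5)/6$ general points; it has dimension $s(s-1)/3$. Put
$$W_s=(z\spn x\oplus\Pi)\spn y\ \oplus\ \spn x I_s,\qquad \dim W_s=s(n+1).$$

\begin{lemma}\label{le:red}
If $s\geq3$ and $s\neq4$, then $S_3$ reduces to $W_s$.
\end{lemma}

\begin{proof}
Impose $(s+2)(s+3)/6$ double points, general in $\{x=0\}\cong\P^s$. By Theorem \ref{th:AH} the cubics that remain are
$$\spn x^3\oplus\spn x^2\spn{z,y}\oplus\spn x I,$$
where $I$ is the space of quadrics in $(z,y)$ through the points. Specialize $I$ by sending one point to $\{y=0\}$ and the others to $\{z=0\}$. It becomes $z\spn y\oplus I_s$.

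Next impose four double points, general in $\{y=0\}\cong\P^3$. The terms free of $y$ are already singular at the point $x=0$ of this $\P^3$, so they vanish by Theorem \ref{th:AH}. The coefficient of each $y_j$ ranges over the quadrics of $\spn x^2\oplus z\spn x$ through the four points. Under $z\mapsto z/t$, $t\to0$, this space tends to $z\spn x\oplus\Pi$.
\end{proof}

\begin{lemma}\label{le:base}
One has $\delta(W_3)\geq2$ and $\delta(W_4)\geq1$.
\end{lemma}

\begin{proof}
For $W_3$, after a birational change of coordinates on $C$, a summand is
$$\bigl(\lambda\,x\otimes y,\ \mu\,\Pi(x)\otimes y,\ \nu\,x\otimes I_3(y)\bigr),$$
with $[x],[y]\in\P^2$ and free scalars $\lambda,\mu,\nu$. Regard the two planes as dual, and decompose $(\mathrm{id},U,U')$, where $U$ and $U'$ are pairs of linear forms in $x$ and in $y$. The first equation says that the three points $x$ and the three points $y$ are the vertices and the sides of a triangle. Away from the base points of the two pencils, the other equations say that the vertices lie on the cubic $U\wedge\Pi=0$ and the sides on the cubic $U'\wedge I_3=0$. The scalars are then determined. Every cubic through the base points has this form, and the base points can be moved by projectivities. So it is enough to find two cubics for which there are two simple triangles.

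Take two general triangles. Let $L_i$ be the line joining their $i$th vertices, and $o_i$ the intersection of the opposite sides. Use the cubic $L_1+L_2+L_3$, and the dual cubic of lines through some $o_i$. Near the two triangles, the solutions are the fixed points of the projectivity
$$L_1\to L_2\to L_3\to L_1$$
obtained by projecting from $o_3$, $o_1$ and $o_2$. The point $L_1\cap L_2$ is not fixed, since it lies neither on $L_3$ nor on the line $o_1o_2$. So the projectivity is not the identity, and its two distinct fixed points are simple.

For $W_4$, specialize to $\Pi=x_0\spn{x_1,x_2}$ and $I_4=y_1\spn y$. Normalize $y_1=1$. A summand is then $y\otimes v$, where $v=\lambda(zx,\,x_0x_1,\,x_0x_2,\,x)$ parametrizes birationally a nondegenerate cone of dimension $5$ in $\kk^8$. For four general summands the vectors $y$ form a basis. The tangent space to the cone at each $v$, together with the other three vectors $v$, spans $\kk^8$. Hence the differential of the sum map is onto.
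\end{proof}

\begin{lemma}\label{le:lin}
Let $m\geq2$, and let $F$ be a trilinear form on $\kk^3\times\kk^m\times\kk^3$. Suppose that
$$F(x_i,\cdot,y_i)=0\quad(i\leq3),\qquad F(\xi_j,u_j',\cdot)=0,\quad F(\cdot,u_j,\eta_j)=0\quad(j\leq m),$$
where all the vectors are general. Then $F=0$. In particular these $9m$ conditions are independent.
\end{lemma}

\begin{proof}
It is enough to give one example. View $F$ as a $3\times3$ matrix of linear forms $F_{ab}$ on $\kk^m$. Take $x_i=y_i=e_i$, $\xi_j=(1,\alpha_j,1)$ and $\eta_j=(1,1,\beta_j)$, and let $(u_j)$ and $(u_j')$ be bases. The conditions become
$$F_{aa}=0,\qquad F_{1b}+AF_{2b}+F_{3b}=0,\qquad F_{a1}+F_{a2}+BF_{a3}=0,$$
where $A,B$ are arbitrary diagonalizable operators. They express every entry in terms of $F_{23}$, and they give $(AB-BA)F_{23}=0$. The commutator is invertible when $A$ is diagonal with distinct entries and $B$ is a cyclic permutation. So it is invertible for general $A,B$.
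\end{proof}

\begin{lemma}\label{le:ind}
If $s\geq6$, then $\delta(W_s)\geq2$.
\end{lemma}

\begin{proof}
Put $m=s-3$. By induction and Lemma \ref{le:base}, $\delta(W_m)>0$. Split $y=(y',y'')$ into $m$ and $3$ variables. Of the points defining $I_s$, send $m(m+5)/6$ to $\{y''=0\}$ and four to $\{y'=0\}$. Exactly $m$ points are left. Place them at $(u_j,t\eta_j)$, where $u_1,\dots,u_m$ belong to the first group, and let $t\to0$. Then $I_s$ tends to $I_m\oplus J\oplus I_3$, where $J$ consists of the bilinear forms vanishing at all the $(u_j,\eta_j)$.

Impose $m$ double points $(x,z,y',y'')=(\xi_j,z_j,u_j',0)$, general in $\{y''=0\}$. They kill $W_m$. On the terms linear in $y''$ they impose $3m$ conditions. By Lemma \ref{le:lin} these are already independent on $\spn xJ$, where they cut out a subspace $K$ of dimension $3m$. Rescaling $y'\mapsto ty'$ now gives the limit $W_3\oplus K$, with $W_3$ in the variables $x,z,y''$.

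To decompose a general functional on $W_3\oplus K$, first decompose its restriction to $W_3$. The remaining $3m$ equations are linear in the coordinates $y'$ of the three points. By Lemma \ref{le:lin} this linear system is invertible. So $\delta(W_3\oplus K)=\delta(W_3)\geq2$.
\end{proof}

Lemma \ref{le:red} misses $n=7$, because cubics on $\P^4$ are an exception in Theorem \ref{th:AH}.

\begin{lemma}\label{le:7}
For $n=7$ one has $\delta(S_3)\geq2$.
\end{lemma}

\begin{proof}
Use variables $a_0,\dots,a_3$ and $b_0,\dots,b_3$. Five general double points in each of $\{b=0\}$ and $\{a=0\}$ leave $I\spn b\oplus\spn aI'$, where $I$ and $I'$ are spaces of quadrics through five points. Send the points to the planes $a_0=0$ and $b_0=0$, and degenerate the conics through them. This specializes $I$ to $a_0\spn a\oplus\spn{a_1^2}$ and $I'$ to $b_0\spn b\oplus\spn{b_1^2}$.

Impose a double point where $a_1=b_1=1$ and the other coordinates vanish. What remains is spanned by the $32$ forms
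$$a_0a_ib_j,\quad b_0a_ib_j\quad\bigl((i,j)\neq(1,1)\bigr),\qquad a_0b_1(a_1-b_1),\quad a_1b_0(a_1-b_1).$$

Finally impose three double points, general in $\{a_1=b_1=0\}$. Let $\alpha_i$ and $\beta_i$ be bases of $\spn{a_0,a_2,a_3}$ and $\spn{b_0,b_2,b_3}$ dual to these points, scaled so that $a_0=\sum\alpha_i$ and $b_0=\sum\beta_i$. Let $\ell_i\in\spn{a_0,b_0}$ vanish at the $i$th point. A form $\sum c_{ij}\alpha_i\beta_j$, with $c_{ij}\in\spn{a_0,b_0}$, is singular at the three points only if $c_{ii}=0$ and both $\ell_i$ and $\ell_j$ divide $c_{ij}$. So it is zero, and $S_3$ reduces to the span $M$ of
$$A_i=b_1\ell_i\alpha_i,\qquad B_i=a_1\ell_i\beta_i,\qquad A=a_0b_1(a_1-b_1),\qquad B=a_1b_0(a_1-b_1).$$

Normalize $b_0=1$, and prescribe general values for these eight forms multiplied by an unknown scalar $w$. Denote the values by the same letters. Then $wa_0b_1=\sum A_i/\ell_i$ and $wa_1=\sum B_i/\ell_i$. Hence
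$$\sum_{i=1}^3\frac{BA_i-AB_i}{\ell_i}=0.$$
This is a quadratic equation for $a_0$ with general coefficients, so it has two simple roots. Each root determines rationally $wa_1$ and $wb_1$, then the $\alpha_i$ and $\beta_i$, and then $w=wa_1(wa_1-wb_1)/B$. These values solve the system. Thus $\delta(M)=2$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

Suppose that a general $f$ has a unique decomposition of minimal length $h$. Comparing dimensions gives $N_d=h(n+1)$. For $n=1$ this means that $d$ is odd.

In the following cases a general decomposition moves in a positive dimensional family, so uniqueness fails.
\begin{itemize}
\item For $d=2$, two of the points lie on a line. Their summands depend on $4$ parameters and lie in a space of dimension $3$.
\item For $(n,d)=(2,4),(4,4)$, the points lie on a quadric, and $hn>N_4-N_2$.
\item For $(n,d)=(4,3)$, the seven points lie on a rational normal quartic, and $14>13$.
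\end{itemize}

Let $n\geq2$, and exclude these cases together with $(2,5)$ and $(3,3)$. For $d\geq4$, Propositions \ref{pr:main} and \ref{pr:54} and Lemma \ref{le:num} give $\delta(S_d)\geq2$. For $d=3$ one has $n\geq6$, and the same follows from Lemmas \ref{le:red}, \ref{le:base}, \ref{le:ind} and \ref{le:7}. So a general $f$ has at least two decompositions.

Conversely, in the listed cases the sum map is generically \'etale by Theorem \ref{th:AH}. In characteristic zero its degree is $1$, by the classical results. In characteristic $p$, two simple decompositions of one functional would lift to the Witt vectors of $\kk$ by Hensel's lemma. Hence the degree is $1$ in every characteristic.\qed

\section{Proof of Theorem \ref{th:2}}

Let $\kk=\C$, and fix an identifiable type with minimal length $h$. Uniqueness of the coefficients and a dimension count give
\begin{equation}\label{eq:perf}
N_{d_j}\geq h,\qquad\sum_j(N_{d_j}-h)=hn.
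\end{equation}
Put $V=\bigoplus S_{d_j}^*$, and let $R\subset\P(V)$ be a general line. The decompositions of the points of $R$ sweep out a curve $\Gamma\subset\P^n\times R$ of degree $h$ over $R$. The variety of decompositions with a marked point is irreducible, so $\Gamma$ is irreducible by Bertini's theorem. Let $b>0$ be the degree of $\O_{\P^n}(1)$ on $\Gamma$.

When $N_m\geq h$, let $E_m\subset S_m\otimes\O_R$ be the subbundle whose general fibre consists of the forms vanishing on the fibre of $\Gamma$. Write $E_m=\bigoplus\O_R(-\mu_i)$, with $\mu_i\geq0$, and put $D_m=\sum\mu_i$. Each summand gives a form of bidegree $(m,\mu_i)$ vanishing on $\Gamma$.

\begin{lemma}\label{le:line}
\leavevmode
\begin{itemize}
\item[(i)] $\sum_jD_{d_j}+hn\leq(n+1)b$.
\item[(ii)] If $N_m\geq h$, then $D_{m+1}\geq D_m+b$.
\item[(iii)] If $\Gamma$ is a component of the zero set of $n$ forms of bidegrees $(m_i,\mu_i)$, with $m_i\leq m$, then $b\leq m^{n-1}\sum\mu_i$.
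\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Y$ be a resolution of $(\P^n)^h/\mathfrak S_h$. The unique decomposition gives a dominant rational map $\psi\colon\P(V)\dasharrow Y$, which is defined along $R$. For $n\geq2$ the quotient map is \'etale in codimension one, and the quotient has canonical singularities by the Reid--Tai criterion. Hence $\psi^*K_Y\cdot R\geq-(n+1)b$.

The general fibre of $\psi$ is dense in the linear space of vectors decomposed by a fixed set of points. Therefore, along $R$, the injection
$$\psi^*\Omega_Y\to\Omega_{\P(V)}\subset V^*\otimes\O(-1)$$
factors through $\bigoplus E_{d_j}(-1)$. Both bundles have rank $hn$. Comparing degrees gives (i).

(ii) Multiplication by a general linear form gives an injection
$$(S_m\otimes\O_R)/E_m\to(S_{m+1}\otimes\O_R)/E_{m+1}$$
of bundles of rank $h$. The linear form has $b$ zeros on $\Gamma$, all in general fibres. So the cokernel has length at least $b$.

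(iii) Cut with a general hyperplane of $\P^n$, and apply the bihomogeneous B\'ezout bound for isolated solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}(a)]
Let $p_1,\dots,p_h$ be the points, and $\lambda_{ij}$ the coefficients, of the decomposition at a general point of $R$. The sum map is \'etale there. Dually, on the fibre at that point, the map
$$\bigoplus_jE_{d_j}\to\bigoplus_iT^*_{p_i}\P^n,\qquad (F_j)_j\mapsto\Bigl(\sum_j\lambda_{ij}\,dF_j(p_i)\Bigr)_i$$
is an isomorphism. Expand its determinant by Laplace's rule along the $h$ blocks of the target. Some term is nonzero. So the $hn$ summands of $\bigoplus E_{d_j}$ split into $h$ groups of $n$, in such a way that the forms of the $i$th group have independent differentials at $p_i$.

Since $\Gamma$ is irreducible, it is a component of the zero set of each group. In some group the $\mu_i$ add up to at most $\frac1h\sum D_{d_j}$. By Lemma \ref{le:line},
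$$hb\leq d_c^{\,n-1}\sum_jD_{d_j}<(n+1)d_c^{\,n-1}b.$$
This is the stated bound. Since $h\geq N_{d_c}/(n+1)>d_c^{\,n}/(n+1)!$, it bounds $d_c$ and $h$ in terms of $n$. By \eqref{eq:perf}, at most $hn$ forms have $N_{d_j}>h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}(b)]
The five types are identifiable, see \cite{AGMO}. Conversely, take an identifiable ternary type; it has $h\geq3$. Let $e$ be the least integer with $N_e\geq h$. Put $q=N_e-h$ and $s=\sum(d_j-e)$, so that $0\leq q\leq e$. Parts (i) and (ii) of Lemma \ref{le:line} give
\begin{equation}\label{eq:tern}
cD_e<(3-s)b.
\end{equation}
Thus $s\leq2$, and \eqref{eq:perf} leaves four possibilities:
$$\begin{array}{c|cccc}
\text{degrees greater than }e&\text{none}&e+1&e+1,\ e+1&e+2\\ \hline
(c+2)q&(e+1)(e+2)&e(e+2)&(e-1)(e+2)&e^2+e-3
\end{array}$$

If $q=0$, only the third column with $e=1$ is possible. The type is $(2,2)$.

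If $q=1$, then $e\geq2$ and the $h$ points lie on a curve of degree $e$. Decompositions supported on this curve depend on $h(c+1)$ parameters, and their sums lie in a space of dimension $hc+se$. Uniqueness forces $h\leq2e$. This is false, as $h=e(e+3)/2$.

Let $q\geq2$, and take the two summands of $E_e$ with the smallest $\mu_i$. A common factor of the two forms has degree less than $e$ on $\P^2$. It cannot vanish on $\Gamma$, because $h>N_{e-1}$. So Lemma \ref{le:line}(iii) gives $b\leq2eD_e/q$, and \eqref{eq:tern} yields
$$(c+2)q<2e(3-s)+2q.$$
As $q\leq e$, this implies $e\leq4$ in the first column and $e\leq3$ in the others. The solutions $(e,q,c)$ with $c\geq1$ are:
\begin{itemize}
\item $(2,2,4)$ and $(3,2,8)$ in the first column;
\item $(2,2,2)$ and $(3,3,3)$ in the second;
\item none in the third;
\item $(3,3,1)$ in the fourth.
\end{itemize}
The solution $(3,2,8)$ describes eight cubics with $h=8$. Eight general points determine a pencil of cubics, and any eight of its nine base points span the same subspace of $S_3^*$. So this type is not identifiable. The other solutions are the types $(2,2,2,2)$, $(2,3)$, $(3,3,4)$ and $(5)$.
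\end{proof}

\begin{remark}
Theorem \ref{th:1} leaves no case open for one form. For several forms one would like the exact list for every $n$, and I do not obtain it. When $n\geq3$, Theorem \ref{th:2} gives only the bound $d_c<(n+1)(n+1)!$, which I do not expect to be sharp.
\end{remark}

\end{document}
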